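# Exact and Lossy Kernels for Layout Problems Parameterized by Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract**

The problems OPTIMAL LINEAR ARRANGEMENT, BANDWIDTH and CROSSING NUMBER are fixed-parameter tractable when parameterized by the size $k$ of a vertex cover. We show that none of them admits a polynomial kernel unless NP $\subseteq$ coNP/poly, even on bipartite graphs. All three are MK[2]-hard, which is evidence against polynomial Turing kernels as well.

For OPTIMAL LINEAR ARRANGEMENT we show that an arbitrarily small loss in accuracy removes this obstacle. For every fixed $\varepsilon>0$ we give a deterministic $(1+\varepsilon)$-approximate kernel with $k^{\mathcal O(1/\varepsilon^2)}$ vertices. This answers a question of Lokshtanov, Panolan, Ramanujan and Saurabh (STOC 2017), whose approximate kernel has size exponential in $k$. With randomization, $\mathcal O(\varepsilon^{-2}k^5\log(2k/\varepsilon))$ vertices suffice.

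## 1 Introduction

A kernelization shrinks an instance of a hard problem, in polynomial time, to an equivalent instance whose size depends only on a parameter. Whether this size can be made polynomial is the basic question about preprocessing for a fixed-parameter tractable (FPT) problem. The vertex cover number is a natural first parameter to test. Outside a vertex cover of size $k$, a vertex is determined by its neighborhood, which we call its *type*. There are at most $2^k$ types, and many FPT algorithms just count the vertices of each type. A polynomial kernel cannot afford to store these counts.

Layout problems are a standard application of such counting. Fellows et al. [7] used integer linear programming to show that BANDWIDTH, CUTWIDTH, IMBALANCE and DISTORTION are FPT for this parameter. They left open OPTIMAL LINEAR ARRANGEMENT, whose objective is quadratic in the counts. That problem first received an FPT approximation scheme [6], and Lokshtanov [14] then solved it exactly by integer quadratic programming. Hliněný and Sankaran [13] applied the same tool to CROSSING NUMBER on simple graphs.

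Less is known about preprocessing. TREEWIDTH has a polynomial kernel parameterized by vertex cover [4], whereas CUTWIDTH has none unless NP $\subseteq$ coNP/poly [5]. CROSSING NUMBER has a kernel lower bound when parameterized by the number of crossings [12], but that parameter is not bounded by the vertex cover number. We know of no earlier kernel lower bound under vertex cover for the three problems studied here.

Lokshtanov et al. [15] introduced *lossy kernels*, which only have to preserve approximate solutions. OPTIMAL LINEAR ARRANGEMENT parameterized by vertex cover is one of their examples. Building on [6], they obtained a $(1+\varepsilon)$-approximate kernel of size exponential in $k$. They asked whether polynomial size is possible for some constant ratio, or even for every ratio above one.

**Our contribution.** We answer the stronger form of this question affirmatively, and we show that some loss is necessary.

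For the lower bounds we reduce CNF-SAT with $n$ variables to each of the three problems, obtaining a vertex cover of size $\mathcal O(n)$. In each reduction, a large rigid structure divides the layout into two sides. The vertices of the cover choose sides and so encode an assignment. Each remaining vertex of interest pays for having neighbors on both sides, and these payments count the satisfied clauses. The bounds then follow from the cross-composition theorem of Bodlaender, Jansen and Kratsch [3].

For the lossy kernel we show that a vertex can be placed almost optimally by looking only at its degree and at $\mathcal O(1/\varepsilon^2)$ random neighbors. The error is relative to the cost of the layout, however the cover is spread along the line. Hence only $k^{\mathcal O(1/\varepsilon^2)}$ statistics of the types matter, and linear programming finds a small set of types that reproduces them.

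Several ingredients come from earlier work.

- Garey, Johnson and Stockmeyer [10] used the fact that a complete graph has the same cost in every arrangement and in every bisection. We use it, in part with weights, to make pairs of vertices repel each other.
- The lower bound for CUTWIDTH [5] passes through bisection of hypergraphs with few vertices, and so does ours for BANDWIDTH.
- Bundles of parallel edges or paths are a standard device for crossing numbers (cf. [9]).
- Scaling down the number of vertices of each type is the approach of [6, 15].
- Sampling combined with assignment problems was used for dense arrangement problems by Arora, Frieze and Kaplan [1].
- Replacing an average by a small sample is Maurey's empirical method, and matching moments on a small support is the classical use of Carathéodory's theorem.

**Organization.** Section 2 reviews the notions of kernelization that we need and defines the problems. Section 3 presents the common source problem of our reductions. Section 4 contains the lower bounds and Section 5 the lossy kernels.

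## 2 A review of exact and lossy kernelization

We write $[n]:=\{1,\dots,n\}$. All graphs are finite, simple and undirected. For a multiset $\mathcal S$ of sets, $|\mathcal S|$ is the number of its members and $\|\mathcal S\|$ is the sum of their sizes, both counted with multiplicity.

### 2.1 Compressions and Cross-compositions

A *polynomial compression* for a parameterized problem $\mathcal Q$ is a polynomial-time many-one reduction from $\mathcal Q$ to some language, with output length polynomial in the parameter. Every polynomial kernel is a polynomial compression. A *polynomial parameter transformation* is a polynomial-time many-one reduction between parameterized problems that increases the parameter at most polynomially.

We need only the following special case of the definition in [3].

**Definition 1** (OR-cross-composition). An *OR-cross-composition* of a language $L$ into a parameterized problem $\mathcal Q$ receives strings $x_1,\dots,x_t$ and runs in time polynomial in their total length. It outputs an instance of $\mathcal Q$ that is YES if and only if some $x_i$ belongs to $L$, and whose parameter is polynomial in $\max_i|x_i|+\log t$.

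**Theorem 1** ([3], building on [2, 8]). *If an NP-hard language OR-cross-composes into $\mathcal Q$, then $\mathcal Q$ has no polynomial compression unless NP $\subseteq$ coNP/poly.*

Hermelin et al. [11] defined the classes WK[1] $\subseteq$ MK[2], with hardness under polynomial parameter transformations. They conjectured that no WK[1]-hard problem has a polynomial Turing kernel, and showed that CNF-SAT parameterized by the number of variables is MK[2]-complete.

### 2.2 Approximate Kernels

**Definition 2** (approximate kernel [15]). An *$\alpha$-approximate kernel* for a parameterized minimization problem consists of two polynomial-time algorithms.

1. The *reduction* maps an instance $I$ with parameter $k$ to an instance $I'$ whose size and parameter are bounded by a function of $k$.
2. The *lifting* receives $I$, $I'$ and any solution $s'$ of $I'$. It returns a solution $s$ of $I$ such that
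$$\frac{\mathrm{cost}(s)}{\mathrm{OPT}(I)}\le\alpha\cdot\frac{\mathrm{cost}(s')}{\mathrm{OPT}(I')}.$$

A *polynomial-size approximate kernelization scheme* (PSAKS) provides such a kernel of polynomial size for every fixed $\alpha>1$.

### 2.3 Layout Problems

A *layout* of a graph $G$ is an injective map $\pi\colon V(G)\to\mathbb Z$. The *length* of an edge $uv$ is $|\pi(u)-\pi(v)|$, and $\mathrm{cost}(\pi)$ is the sum of all edge lengths. Closing up unused positions never lengthens an edge, so nothing changes if we insist on consecutive positions.

> OPTIMAL LINEAR ARRANGEMENT PARAMETERIZED BY VERTEX COVER
> **Instance:** A graph $G$, a vertex cover $C$ of $G$, and an integer $B$.
> **Parameter:** $k:=|C|$.
> **Question:** Does $G$ have a layout of cost at most $B$?

In the optimization version we omit $B$ and write $\mathrm{OPT}(G)$ for the minimum cost. The other two problems have the same instances and parameter. BANDWIDTH asks for a layout in which every edge has length at most $B$. CROSSING NUMBER asks for a drawing in the plane with at most $B$ crossings.

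A *connector* for a set $S$ of vertices is a new vertex with neighborhood $S$. The following formula gives the least total length of its edges.

**Observation 1.** For reals $p_1\le\dots\le p_k$ and a nonempty set $S\subseteq[k]$,
$$\min_x\sum_{c\in S}|x-p_c|=\sum_{i=1}^{k-1}(p_{i+1}-p_i)\cdot\min\{|S\cap[i]|,\,|S\setminus[i]|\}.$$
If $|S|$ is even, every $x$ between the two middle members of $S$ attains the minimum.

Indeed, a point in the $i$-th gap lies on $|S\cap[i]|$ or $|S\setminus[i]|$ of the segments from $x$ to the points of $S$, depending on which side $x$ is on. A median gives the smaller number in every gap.

## 3 Paired set systems

**Definition 3** (paired set system). A *paired set system* $(Y,R,\mathcal S)$ consists of a set $Y$, a partition $R$ of $Y$ into $q$ pairs, and a multiset $\mathcal S$ of nonempty subsets of $Y$. A *transversal* is a set $A\subseteq Y$ containing exactly one element of each pair.

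For any $A\subseteq Y$ let $\mu_A(S):=\min\{|S\cap A|,|S\setminus A|\}$. We say that $A$ *splits* $S$ if $\mu_A(S)>0$, and we put $\mu(A):=\sum_{S\in\mathcal S}\mu_A(S)$.

**Lemma 1.** *Given a CNF formula $\varphi$ with $n\ge1$ variables, we can compute each of the following in polynomial time.*

*(a) A paired set system with $n+1$ pairs and an integer $0\le\delta\le|\mathcal S|$, such that $\varphi$ is satisfiable if and only if some transversal splits at most $\delta$ members of $\mathcal S$.*

*(b) A paired set system with $2n$ pairs, in which all sets have even size, and an integer $0\le\delta\le\|\mathcal S\|$, such that $\varphi$ is satisfiable if and only if some transversal $A$ has $\mu(A)\le\delta$.*

*Proof.* After trivial simplifications we may assume that $\varphi$ has $m\ge1$ clauses, each nonempty and mentioning every variable at most once. For a clause $l_1\vee\dots\vee l_u$, form the $u$ *terms* $\{\neg l_1,\dots,\neg l_{j-1},l_j\}$ for $j\in[u]$. A term is true if all its literals are. Exactly one of these terms is true if the clause is satisfied, and none otherwise. Let $\mathcal T$ be the multiset of all terms. Under any assignment, the number of true terms is then the number of satisfied clauses.

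In both systems $R$ contains the pairs $\{x_i,\neg x_i\}$, and we read the literals in a transversal as true. Note that $\mu_A(S)$ does not change when $A$ is replaced by $Y\setminus A$.

(a) Add a pair $\{T,F\}$, and let $\mathcal S$ consist of the sets $\tau\cup\{T\}$ for $\tau\in\mathcal T$. We may assume $T\in A$. Then $A$ splits $\tau\cup\{T\}$ exactly when $\tau$ is false, so $\delta:=|\mathcal T|-m$ is as required.

(b) Add pairs $\{T_j,F_j\}$ for $j\in[n]$, and let $\delta:=\sum_{\tau\in\mathcal T}(|\tau|+1)-2m$. The multiset $\mathcal S$ contains the following sets.

1. For each term $\tau$, with $w:=|\tau|$, the set $S_\tau:=\tau\cup\{T_1,F_1,\dots,F_{w-1}\}$ of size $2w$.
2. For each term $\tau$ and each literal $l\in\tau$, the set $\{l,T_1\}$.
3. For $2\le j\le n$, exactly $\delta+1$ copies of $\{T_1,T_j\}$.

We may assume $T_1\in A$. If $\mu(A)\le\delta$, then Step 3 forces all $T_j$ into $A$. Consider any transversal containing all $T_j$, and a term $\tau$ with $a$ true literals. We have
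$$\mu_A(S_\tau)=\min\{a+1,\,2w-1-a\},$$
which is $a+1$ for $a<w$ and $a-1$ for $a=w$. The sets of Step 2 contribute $w-a$. So $\tau$ contributes $w+1$ in total if it is false, and $w-1$ if it is true. Hence $\mu(A)$ exceeds $\delta$ by twice the number of unsatisfied clauses. □

## 4 Our lower bounds

We give one reduction for each problem and draw the consequences in Section 4.4.

### 4.1 Optimal Linear Arrangement

We first pass to a problem in which the vertices have widths. A *row instance* consists of a set $C$, a positive integer radius $\ell_c$ for each $c\in C$, and a multiset $\mathcal S'$ of nonempty subsets of $C$ of even size. Given a linear order $\sigma$ of $C$, place its elements at points $p_c$ on a line, in this order, so that consecutive elements $c,d$ are at distance $\ell_c+\ell_d$. Define
$$\mathrm{len}_\sigma(S):=\min_x\sum_{c\in S}|x-p_c|,\qquad\Phi(\sigma):=\sum_{S\in\mathcal S'}\mathrm{len}_\sigma(S).$$

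**Lemma 2.** *Let $(Y,R,\mathcal S)$ and $\delta$ be as in Lemma 1(b), with $q$ pairs. In polynomial time we can compute a row instance with $|C|=2q+1$ and an integer $\theta\ge1$, with all numbers polynomially bounded, such that the following holds. If some transversal has $\mu(A)\le\delta$, then $\Phi(\sigma)\le\theta-1$ for some $\sigma$. Otherwise $\Phi(\sigma)\ge\theta+1$ for all $\sigma$.*

*Proof.* Let $C:=Y\cup\{z\}$ and $k:=|C|$, and put
$$W:=\delta+1,\qquad D:=k(\|\mathcal S\|+2Wq)+1.$$
Set $\ell_z:=D$ and $\ell_y:=1$ for $y\in Y$. Obtain $\mathcal S'$ from $\mathcal S$ by adding $W\ell_c\ell_d$ copies of every pair $\{c,d\}\subseteq C$ that is not in $R$.

The distance between $c$ and $d$ is $\ell_c+\ell_d$ plus twice the sum of the radii between them. Every triple has exactly one middle element, so
$$K:=\sum_{\{c,d\}}\ell_c\ell_d|p_c-p_d|=\sum_{\{c,d\}}\ell_c\ell_d(\ell_c+\ell_d)+2\sum_{\{c,d,e\}}\ell_c\ell_d\ell_e$$
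does not depend on $\sigma$. Consequently
$$\Phi(\sigma)=WK+\sum_{S\in\mathcal S}\mathrm{len}_\sigma(S)-W\sum_{P\in R}\mathrm{len}_\sigma(P).$$

Let $A$ be the set of elements that precede $z$. The gaps next to $z$ have length $D+1$, and all other gaps have length $2$. By Observation 1, every nonempty $S\subseteq Y$ satisfies
$$0\le\mathrm{len}_\sigma(S)-2D\mu_A(S)\le k|S|.$$
This also holds if $z$ is first or last, since then $\mu_A(S)=0$. By the choice of $D$ we obtain
$$|\Phi(\sigma)-WK-2D\Psi(A)|\le D-1,\qquad\text{where }\Psi(A):=\mu(A)-W\sum_{P\in R}\mu_A(P).$$

If $A$ is a transversal, then $\Psi(A)=\mu(A)-Wq$. Otherwise $\Psi(A)\ge-W(q-1)=\delta+1-Wq$. Every subset $A$ of $Y$ arises from some order. Hence $\theta:=WK+2D(\delta-Wq)+D$ has the required property. It is positive because $K\ge2qD$. □

We now realize each radius by a large star.

**Lemma 3.** *A CNF formula with $n$ variables can be transformed in polynomial time into an equivalent instance of* OPTIMAL LINEAR ARRANGEMENT *with a vertex cover of size $4n+1$.*

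*Proof.* Apply Lemma 1(b) and Lemma 2, so that $k:=|C|=4n+1$. Put
$$u:=(k+|\mathcal S'|)\,\|\mathcal S'\|+1,\qquad h:=u(\theta+1),\qquad L:=uh,\qquad\rho_c:=L\ell_c.$$
We construct $G$ as follows.

1. Start with the independent set $C$.
2. Attach $2\rho_c$ leaves to each $c\in C$.
3. Add a connector for each member of $\mathcal S'$.

Then $C$ is a vertex cover and $G$ has polynomial size. Let $\Lambda:=\sum_c\rho_c(\rho_c+1)$ and $B:=\Lambda+L\theta$. We show that $\mathrm{OPT}(G)\le B$ if and only if the formula is satisfiable.

($\Leftarrow$) Take an order $\sigma$ with $\Phi(\sigma)\le\theta-1$. Lay out each star as a block with its center in the middle, and arrange the blocks according to $\sigma$. The leaf edges cost exactly $\Lambda$. Insert the connector for $S$ at a block boundary between the two middle members of $S$. This lengthens no leaf edge.

Consecutive centers $c,d$ are now at distance $L(\ell_c+\ell_d)$ plus a surplus, and these surpluses add up to at most $k+|\mathcal S'|$. By Observation 1 the connector edges cost at most $L\Phi(\sigma)+u\le L\theta$.

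($\Rightarrow$) Let $\pi$ be a layout of cost at most $B$. For $c\in C$ and $x\in\mathbb Z$ define
$$\psi_c(x):=\max\{0,\rho_c-|x-\pi(c)|\},\qquad\psi(x):=\max_c\psi_c(x).$$
Then $\sum_x\psi_c(x)=\rho_c^2$. A leaf of $c$ at position $x$ has an edge of length at least $\rho_c-\psi(x)$. The leaves occupy distinct positions and avoid the positions $\pi(c)$, where $\psi(\pi(c))\ge\rho_c$. So for any two distinct $c,d\in C$, the leaf edges cost at least
$$\sum_{e\in C}2\rho_e^2-\Big(\sum_x\psi(x)-\sum_{e\in C}\rho_e\Big)\ \ge\ \Lambda+\sum_x\min\{\psi_c(x),\psi_d(x)\}.\tag{1}$$

Suppose that $|\pi(c)-\pi(d)|\le\rho_c+\rho_d-2h$. Since $h\le\min\{\rho_c,\rho_d\}$, there is an integer $x_0$ at which both $\psi_c$ and $\psi_d$ are at least $h$. Both functions are 1-Lipschitz, so the last sum in (1) is at least $h^2=L(\theta+1)$. This exceeds the budget.

Hence any two centers $c,d$ are more than $L(\ell_c+\ell_d)-2h$ apart. Let $\sigma$ be their order in $\pi$. By Observation 1 the connector edges cost at least
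$$L\Phi(\sigma)-hk\|\mathcal S'\|>L(\Phi(\sigma)-1).$$
By (1) they cost at most $L\theta$. Thus $\Phi(\sigma)<\theta+1$, and the formula is satisfiable by Lemmas 1 and 2. □

### 4.2 Bandwidth

Here the rigid structure is a single vertex whose neighbors almost fill the positions within its reach. Every split set needs one of the few positions that are left.

**Lemma 4.** *A CNF formula with $n$ variables can be transformed in polynomial time into an equivalent instance of* BANDWIDTH *with a vertex cover of size $2n+3$.*

*Proof.* Take $(Y,R,\mathcal S)$ and $\delta$ from Lemma 1(a), with $q=n+1$. Obtain $\mathcal S'$ from $\mathcal S$ by adding $\delta+1$ copies of every pair of elements of $Y$ that is not in $R$. Let
$$\delta':=(\delta+1)(q^2-q)+\delta,\qquad M:=|\mathcal S'|,$$
and note that $\delta'\le M$. A set $A\subseteq Y$ of size $q$ splits $q^2$ pairs of elements. Of these, $q$ belong to $R$ if $A$ is a transversal, and fewer otherwise. So the formula is satisfiable if and only if some set of size $q$ splits at most $\delta'$ members of $\mathcal S'$.

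Put $\lambda:=3M+q+1$ and $B:=q\lambda+2M+q$. We construct $G$ as follows.

1. Start with the independent set $Y$, and attach $\lambda$ leaves to each of its vertices.
2. Add a vertex $z$ adjacent to all of $Y$, and attach $2B-2q-\delta'$ leaves to $z$.
3. Add a connector for each member of $\mathcal S'$.

The set $Y\cup\{z\}$ is a vertex cover. We show that $G$ has bandwidth at most $B$ if and only if the formula is satisfiable.

($\Rightarrow$) Shift the layout so that $z$ is at position $0$, and call $[-B,B]\setminus\{0\}$ the *window*. It contains the $2B-\delta'$ neighbors of $z$, and hence at most $\delta'$ other vertices.

Let $A\subseteq Y$ consist of the vertices at negative positions. Their leaves lie in the window or in $[-2B,-B-1]$. So $|A|\lambda\le B+\delta'<(q+1)\lambda$, which gives $|A|\le q$. By symmetry $|Y\setminus A|\le q$, and therefore $|A|=q$. A connector with neighbors on both sides of $z$ lies in the window, so $A$ splits at most $\delta'$ sets.

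($\Leftarrow$) Let $A$ have size $q$ and split at most $\delta'$ sets. Place $z$ at $0$ and the connectors of split sets in $[1,\delta']$. Place $A$ in $[-B+\delta',-B+\delta'+q-1]$ and $Y\setminus A$ in $[B-q+1,B]$. The leaves of $z$ fit into the rest of the window. All edges placed so far have length at most $B$.

Place the leaves of $A$ and the connectors of subsets of $A$ directly to the left of the window, and the remaining vertices directly to its right. Each side receives at most $q\lambda+M$ vertices. Their edges have length at most $q\lambda+M+\delta'+q-1\le B$. □

### 4.3 Crossing Number

For drawings, the two sides are the inside and the outside of a cycle that is expensive to cross.

**Lemma 5.** *A CNF formula with $n$ variables can be transformed in polynomial time into an equivalent instance of* CROSSING NUMBER *with a vertex cover of size $12n$.*

*Proof.* Take $(Y,R,\mathcal S)$ and $\delta$ from Lemma 1(b), with $q=2n$. Put $s:=\|\mathcal S\|$, $D:=3s^2+1$ and $B:=D\delta+s^2$.

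1. Create a cycle $\Gamma$ on vertices $a_{i,j}$, for $i\in[q]$ and $j\in[4]$, in lexicographic order.
2. For the $i$-th pair $\{y,y'\}$ of $R$, join $y$ to $a_{i,1}$ and $a_{i,3}$, and join $y'$ to $a_{i,2}$ and $a_{i,4}$. Call the resulting graph $H$.
3. Replace each edge of $H$ by a *bundle* of $D$ internally disjoint paths of length two.
4. Add a connector for each member of $\mathcal S$.

The set $V(H)$ is a vertex cover of size $6q$. We show that the resulting graph has a drawing with at most $B$ crossings if and only if some transversal has $\mu(A)\le\delta$.

($\Leftarrow$) Draw $H$ on the sphere without crossings, with $A$ on one side of $\Gamma$ and $Y\setminus A$ on the other. Each side has a *main face*, incident with the edge $e=a_{q,4}a_{1,1}$ and with all vertices of $Y$ on that side. Draw each bundle in a thin strip along its edge.

Put the connector for $S$ in the main face of a side containing at least half of $S$. Route its $\mu_A(S)$ edges to the other side across the bundle of $e$, using disjoint tracks for different edges. This creates $D\mu(A)$ crossings. Each main face is a disk. Viewing it as convex and using straight segments, any two connector edges cross at most once in it. This adds at most $2\binom s2\le s^2$ crossings.

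($\Rightarrow$) Take an optimal drawing, with at most $B$ crossings. As usual, no edge crosses itself and adjacent edges do not cross. Let $\mu^*\le s$ be the minimum of $\mu(A)$ over all transversals.

Choose one path from each bundle, independently and uniformly. The expected number of crossings among the chosen paths is at most $B/D^2$. The expected number of crossings between chosen paths and connector edges is at most $B/D$.

If the chosen paths do not cross, they form a plane subdivision of $H$. The two paths of Step 2 for a pair $\{y,y'\}$ have interlaced endpoints, so they lie on opposite sides of $\Gamma$. Thus the vertices of $Y$ inside $\Gamma$ form a transversal $A$. The edges of the connector for $S$ cross $\Gamma$ at least $\mu_A(S)$ times.

It follows that $\mu^*(1-B/D^2)\le B/D$. Since $\delta\le s\le D$ we have $B\le2Ds$, and hence
$$\mu^*\le\frac BD+\frac{sB}{D^2}\le\delta+\frac{3s^2}{D}<\delta+1.\qquad\square$$

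### 4.4 Consequences

**Theorem 2.** OPTIMAL LINEAR ARRANGEMENT, BANDWIDTH *and* CROSSING NUMBER *parameterized by vertex cover are MK[2]-hard, even on bipartite graphs. None of them admits a polynomial kernel or a polynomial compression unless NP $\subseteq$ coNP/poly.*

*Proof.* Lemmas 3, 4 and 5 are polynomial parameter transformations from CNF-SAT parameterized by the number of variables, and they produce bipartite graphs. This gives MK[2]-hardness.

For the second claim we cross-compose CNF-SAT into each problem. Given $t$ formulas, treat malformed strings as unsatisfiable and rename the variables so that all formulas use $x_1,\dots,x_n$. Repeat a formula until the number of inputs is $2^h$, where $h=\lceil\log_2t\rceil$. Introduce $h$ selector variables. Extend each clause of the $i$-th formula by the $h$ literals that are all false exactly when the selector spells $i-1$ in binary.

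The conjunction of the extended clauses is satisfiable if and only if one of the inputs is. Applying Lemma 3, 4 or 5 gives an instance with parameter $\mathcal O(n+\log t)$, so Theorem 1 applies. □

**Remark 1.** It was recently shown that a deterministic OR-cross-composition of an NP-hard language, together with a deterministic polynomial compression, implies NP $=$ coNP [17]. Our compositions are deterministic, so the compression lower bounds hold under the weaker assumption NP $\ne$ coNP.

## 5 Our lossy kernels

Let $G$ have a vertex cover $C$ of size $k\ge1$. We discard isolated vertices outside $C$. This does not change the optimum, and the lifting can put them at the end of the layout. Let $I:=V(G)\setminus C$ and $N:=|I|$. The *type distribution* of $G$ is the distribution of the neighborhood of a uniformly random vertex of $I$. It is supported on nonempty subsets of $C$.

### 5.1 Fractional Layouts

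When $N$ is large we may regard $I$ as a mass spread over the unit interval. For a *placement* $p\in[0,1]^C$ of the cover and a type $S$, let
$$f_S(x):=\sum_{c\in S}|x-p_c|.$$

**Definition 4** (fractional cost). Let $\nu$ be a distribution on nonempty subsets of $C$. A *coupling for $\nu$* is a pair of random variables $(S,x)$ such that $S$ has distribution $\nu$ and $x$ is uniform on $[0,1]$. Let $\mathrm{val}_\nu(p)$ be the infimum of $\mathbb E\,f_S(x)$ over all couplings, and let $\mathrm{val}_\nu:=\inf_p\mathrm{val}_\nu(p)$.

Two distributions $\nu,\nu'$ are *$\gamma$-close* if, for every $p$, each of $\mathrm{val}_\nu(p)$ and $\mathrm{val}_{\nu'}(p)$ is at most $\gamma$ times the other.

**Observation 2.** For all $\nu,\nu'$ and $p$ we have
$$\mathrm{val}_\nu(p)\ge\frac1{4k},\qquad|\mathrm{val}_\nu(p)-\mathrm{val}_{\nu'}(p)|\le k\cdot d_{TV}(\nu,\nu'),$$
where $d_{TV}$ is total variation distance.

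For the first bound, $f_S(x)$ is at least the distance from $x$ to the nearest point $p_c$. This distance exceeds $y$ with probability at least $1-2ky$; integrate over $0\le y\le1/(2k)$. For the second, a type with distribution $\nu$ can be turned into one with distribution $\nu'$ by changing it with probability $d_{TV}(\nu,\nu')$, and $0\le f_S(x)\le k$.

**Lemma 6.** *Let $G$ have type distribution $\nu$, and suppose that $N\ge k$.*

*(a) Every layout $\pi$ yields, in polynomial time, a placement $p$ with $N^2\,\mathrm{val}_\nu(p)\le\mathrm{cost}(\pi)$.*

*(b) For every placement $p$ there is a layout of cost at most $(1+12k^3/N)\,N^2\,\mathrm{val}_\nu(p)$. For rational $p$ it can be found in polynomial time.*

*Proof.* (a) Let $Np_c$ be the number of vertices of $I$ that precede $c$. Choose $v\in I$ uniformly and let $S$ be its type. If $v$ is the $j$-th vertex of $I$ in the layout, choose $x$ uniformly from $[(j-1)/N,j/N]$. This is a coupling for $\nu$, and $N|x-p_c|\le|\pi(v)-\pi(c)|$ for every $c$. Summing over the edges gives the claim.

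(b) Give the assignment of $v\in I$ to slot $j\in[N]$ the weight $\sum_{c}|j-Np_c|$, where $c$ ranges over the neighbors of $v$. Compute a perfect matching of minimum weight between $I$ and the slots.

Any coupling $(S,x)$ gives a fractional perfect matching: take a uniformly random vertex of type $S$ and the slot $\lceil Nx\rceil$, and scale the resulting probabilities by $N$. Its weight is at most $N(N\,\mathbb Ef_S(x)+k)$. The bipartite matching polytope is integral, so our matching has weight at most $N^2\mathrm{val}_\nu(p)+kN$.

Now sort all vertices by coordinate, using the slot for a vertex of $I$ and $Np_c$ for $c\in C$. An edge from slot $j$ to $c$ gets length at most $|j-Np_c|+k$, and there are at most $kN$ such edges. The edges inside $C$ cost at most $\binom k2(N+k)\le k^2N$. The total is at most $N^2\mathrm{val}_\nu(p)+3k^2N$, and the claim follows from $\mathrm{val}_\nu(p)\ge1/(4k)$. □

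This reduces our task to finding a small graph with a close type distribution.

**Lemma 7.** *Let $0<\eta\le1$. Let $G$ and $G'$ have the same vertex cover $C$, with $N,N'\ge12k^3/\eta$ vertices outside it and $\gamma$-close type distributions $\nu,\nu'$. From any layout $\pi'$ of $G'$ we can compute in polynomial time a layout $\pi$ of $G$ with*
$$\frac{\mathrm{cost}(\pi)}{\mathrm{OPT}(G)}\le(1+\eta)^2\gamma^2\cdot\frac{\mathrm{cost}(\pi')}{\mathrm{OPT}(G')}.$$

*Proof.* Obtain $p$ from $\pi'$ by Lemma 6(a), and obtain $\pi$ from $p$ by Lemma 6(b). Then
$$\mathrm{cost}(\pi)\le(1+\eta)N^2\gamma\,\mathrm{val}_{\nu'}(p)\le(1+\eta)\gamma\,(N/N')^2\,\mathrm{cost}(\pi').$$
The same argument, applied to an optimal layout of $G$ with the roles exchanged, gives
$$\mathrm{OPT}(G')\le(1+\eta)\gamma\,(N'/N)^2\,\mathrm{OPT}(G).$$
Multiplying the two inequalities proves the lemma. □

### 5.2 A Deterministic Kernel

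An *$r$-sample* of a type $S$ is a sequence $c_1,\dots,c_r$ drawn independently and uniformly from $S$. It gives the estimate
$$\hat f(x):=\frac{|S|}{r}\sum_{i=1}^r|x-p_{c_i}|$$
of $f_S(x)$. A sample may well miss a few distant neighbors that dominate $f_S$. The next lemma shows that, in expectation, even a position chosen with knowledge of the sample cannot exploit this.

**Lemma 8.** *Fix a placement. Let $S$ be a random type, and suppose that, given $S$, the sequence $c_1,\dots,c_r$ is an $r$-sample of $S$. Let $x\in[0,1]$ be a random variable that may depend arbitrarily on both. Then*
$$\mathbb E\,\hat f(x)\ge\big(1-\sqrt{8/r}\,\big)\,\mathbb E\,f_S(x).$$

*Proof.* It suffices to prove this conditioned on $S$. Put $g:=f_S/|S|$ and $\hat g:=\hat f/|S|$. Let $F(y)$ and $\hat F(y)$ be the fractions of $S$ and of the sample, respectively, that are placed at or to the left of $y$. Let $y_0$ be a median of the points of $S$. Then
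$$g(y_0)=\int\min\{F,1-F\},\qquad g(y_0)\le g(x),\qquad|x-y_0|\le g(x)+g(y_0)\le2g(x).\tag{2}$$

The derivatives of $g$ and $\hat g$ are $2F-1$ and $2\hat F-1$ almost everywhere. For every $\zeta>0$ and every real $a$ we have $|a|\le\zeta+a^2/(4\zeta)$. Hence
$$\begin{aligned}g(x)-\hat g(x)&=g(y_0)-\hat g(y_0)+2\int_{y_0}^x(F-\hat F)\\&\le g(y_0)-\hat g(y_0)+2\zeta|x-y_0|+\frac1{2\zeta}\int_0^1(F-\hat F)^2.\end{aligned}$$

Since $y_0$ depends only on $S$, the difference $g(y_0)-\hat g(y_0)$ has expectation zero. The last integral does not involve $x$, and its expectation is
$$\frac1r\int F(1-F)\le\frac{g(y_0)}r.$$
Together with (2) this gives
$$\mathbb E[g(x)-\hat g(x)]\le\Big(4\zeta+\frac1{2\zeta r}\Big)\mathbb E\,g(x).$$
The choice $\zeta:=1/\sqrt{8r}$ makes the factor equal to $\sqrt{8/r}$. □

**Definition 5** (profile). The *$r$-profile* of $\nu$ is the distribution of $(|S|,c_1,\dots,c_r)$, where $S$ has distribution $\nu$ and $c_1,\dots,c_r$ is an $r$-sample of $S$.

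**Lemma 9.** *For $r>8$, any two distributions with the same $r$-profile are $(1-\sqrt{8/r})^{-1}$-close.*

*Proof.* Call them $\nu$ and $\nu'$. Fix a placement and a coupling $(S',x)$ for $\nu'$. Draw an $r$-sample $c_1,\dots,c_r$ of $S'$, independently of $x$ given $S'$. Then $\mathbb E\,\hat f(x)=\mathbb E\,f_{S'}(x)$.

In the experiment defining the profile of $\nu$, consider the conditional distribution of the type given the outcome $(|S'|,c_1,\dots,c_r)$. Draw $S$ from this conditional distribution. Because the profiles agree, $S$ has distribution $\nu$, and given $S$ the sequence $c_1,\dots,c_r$ is an $r$-sample of $S$. Moreover $|S|=|S'|$, so both types define the same function $\hat f$.

Thus $(S,x)$ is a coupling for $\nu$, and Lemma 8 yields
$$\big(1-\sqrt{8/r}\,\big)\,\mathrm{val}_\nu(p)\le\mathbb E\,\hat f(x)=\mathbb E\,f_{S'}(x).$$
Take the infimum over all couplings for $\nu'$. The other inequality is symmetric. □

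**Theorem 3.** OPTIMAL LINEAR ARRANGEMENT PARAMETERIZED BY VERTEX COVER *admits a PSAKS. For every $0<\varepsilon\le1$ it has a deterministic $(1+\varepsilon)$-approximate kernel with $\mathcal O(k^{r+3}/\varepsilon)$ vertices, where $r=\lceil2048/\varepsilon^2\rceil$.*

*Proof.* Let $\eta:=\varepsilon/16$, so that $\sqrt{8/r}\le\eta$, and let $N':=\lceil12k^{r+3}/\eta\rceil$. If $N\le N'$ we return the graph itself. Otherwise let $\nu$ be its type distribution and proceed as follows.

1. Set up a linear system with a nonnegative variable for the probability of each type occurring in $G$. For every $(s,c_1,\dots,c_r)\in[k]\times C^r$, require that the types of size $s$ containing $c_1,\dots,c_r$ have the same total probability as under $\nu$.
2. Compute a basic feasible solution $\tilde\nu$. The system is feasible, since $\nu$ solves it.
3. Round each number $N'\tilde\nu(S)$ up or down to an integer $n_S$, so that these integers sum to $N'$.
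4. Output the graph $G'$ consisting of the independent set $C$ and $n_S$ connectors for each type $S$, together with the vertex cover $C$.

The system has at most $N$ variables and $k^{r+1}$ equations. So these steps take polynomial time, and $\tilde\nu$ has at most $k^{r+1}$ nonzero entries.

Dividing the equation for $(s,c_1,\dots,c_r)$ by $s^r$ gives the probability of this outcome in the profile. Summing these equations shows that $\tilde\nu$ has total mass one. So $\tilde\nu$ is a distribution with the same $r$-profile as $\nu$, and by Lemma 9 the two are $(1+2\eta)$-close.

The type distribution $\nu'$ of $G'$ satisfies $d_{TV}(\tilde\nu,\nu')\le k^{r+1}/N'$. By Observation 2, the distributions $\tilde\nu$ and $\nu'$ are $(1+4k^{r+3}/N')$-close, and hence $(1+\eta)$-close.

We lift solutions by Lemma 7 with $\gamma=(1+2\eta)(1+\eta)$. The loss is at most
$$(1+\eta)^4(1+2\eta)^2\le e^{8\eta}\le1+\varepsilon.\qquad\square$$

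### 5.3 A Randomized Kernel

With randomization, the exponent of $k$ need not depend on $\varepsilon$.

**Theorem 4.** *For every $0<\varepsilon\le1$ there is a randomized polynomial-time reduction to a graph $G'$ with $\mathcal O(\varepsilon^{-2}k^5\log(2k/\varepsilon))$ vertices such that, with probability at least $0.99$, every layout of $G'$ is lifted with a loss of at most $1+\varepsilon$.*

*Proof.* Let $\eta:=\varepsilon/16$ and $\xi:=\eta/(16k)$. Let $N':=\lceil Kk^3\xi^{-2}\log(k/\xi)\rceil$ for a sufficiently large absolute constant $K$. If $N\le N'$ we return the graph itself. Otherwise draw $N'$ types independently from the type distribution $\nu$ of $G$. Let $G'$ consist of $C$ and one connector for each draw, and let $\nu'$ be its type distribution.

Fix a placement $p$. We first show that
$$\mathrm{val}_\nu(p)\le\mathbb E\,\mathrm{val}_{\nu'}(p)\le\mathrm{val}_\nu(p)+\frac{k}{2\sqrt{N'}}.\tag{3}$$
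For the left inequality, choose a coupling for each possible outcome $\nu'$. Their mixture is a coupling for $\nu$.

For the right inequality, generate the types as independent copies $(S_i,x_i)$ of a coupling for $\nu$. If $x_i$ is the $j$-th smallest position, spread $S_i$ uniformly over $[(j-1)/N',j/N']$. This is a coupling for $\nu'$. The average displacement is $\int_0^1|\hat F(y)-y|\,dy$, where $\hat F$ is the empirical distribution function of the $x_i$. Its expectation is at most $1/(2\sqrt{N'})$ by Cauchy–Schwarz. Every $f_S$ is $k$-Lipschitz, which proves (3). By the choice of $N'$, the error term in (3) is at most $\xi$.

By Observation 2, changing one draw changes $\mathrm{val}_{\nu'}(p)$ by at most $k/N'$. McDiarmid's bounded differences inequality [16] therefore shows that $\mathrm{val}_{\nu'}(p)$ deviates from its mean by more than $\xi$ with probability at most $2\exp(-2\xi^2N'/k^2)$.

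There are at most $(k/\xi+1)^k$ placements whose coordinates are multiples of $\xi/k$. With probability at least $0.99$, none of them has such a deviation. Rounding an arbitrary placement to this grid changes each fractional cost by at most $\xi$. Hence, for every $p$,
$$|\mathrm{val}_\nu(p)-\mathrm{val}_{\nu'}(p)|\le4\xi=\frac\eta{4k}.$$
By Observation 2 the distributions are $(1+\eta)$-close. Lemma 7 then gives a loss of at most $(1+\eta)^4\le1+\varepsilon$. □

## 6 Conclusions

We have shown that three classical layout problems have no polynomial kernels parameterized by vertex cover, unless NP $\subseteq$ coNP/poly. For OPTIMAL LINEAR ARRANGEMENT the threshold is sharp: polynomial size is attainable for every fixed ratio above one, and under this assumption it is not attainable for the exact problem. The proofs explain the difference. The lower bound relies on single connectors that test long conjunctions, while up to a factor $1+\varepsilon$ the optimum depends only on the degrees and on small samples of the neighborhoods.

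It remains open whether a deterministic approximate kernel can match Theorem 4 in having an exponent independent of $\varepsilon$. We have also not settled whether BANDWIDTH and CROSSING NUMBER admit a PSAKS under this parameter.
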